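# Every positive integer is the level of a division ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\geq 1$ we construct an associative division ring in which $-1$ is a sum of $n$ squares, but not of fewer. Every positive integer also occurs as a sublevel, and the level of a division ring is not bounded by its sublevel plus a constant. The proof treats an identity between sums of squares as a rational map between varieties of matrices. Such a map either rescales a trace pairing or is isotropic for it. An isotropic map uses at most half of the available dimensions, and equivariant cohomology of real quadrics shows that this is too few.

**MSC codes:** 11E81, 12E15, 16K40, 16S85, 55N91

**Keywords:** level, sublevel, division ring, free field, isotropic subspaces, equivariant cohomology.

## Introduction

The *level* $s(D)$ of a division ring $D$ is the least $m$ such that $-1$ is a sum of $m$ squares in $D$. The *sublevel* $\underline s(D)$ is the least $m$ such that $0$ is a sum of $m+1$ non-zero squares. Either is $\infty$ if no such $m$ exists. All rings in this paper are associative.

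For fields the two invariants agree. Answering a question of van der Waerden, Pfister proved in [Pf] that their finite values are exactly the powers of $2$. Lewis found in [L87], [L89] that non-commutative division rings can have other levels, which raised the problem of determining all possible values. We solve this problem.

**Theorem.** *Every positive integer is the level of a division ring of characteristic $0$, and every positive integer is the sublevel of such a division ring.*

### Background

Dai, Lam and Peng used the Borsuk–Ulam theorem in [DLP] to realize every positive integer as the level of a commutative ring. By Pfister's theorem these levels generally drop on passing to fractions. Scharlau and Tschimmel realized in [ST] every positive integer as the *product level* of a division ring. That is a different invariant, in which arbitrary products of squares are allowed as summands.

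Work on the level itself has concentrated on quaternion algebras. Lewis obtained the values $2^k$ and $2^k+1$, and Leep related the problem to isotropy of quadratic forms in [Le]. Hoffmann showed in [H08] that infinitely many further values occur; see also O'Shea [OS]. These arguments use function fields of quadrics, and in general they locate the level only within an interval. To our knowledge it was not known whether $7$, for example, is the level of a division ring.

We work with the generic non-commutative solution of $x_1^2+\dots+x_n^2=0$ and show that it admits no shorter relation. The argument has a topological model in Kneser's theorem [Kn]: a map between closed surfaces that lowers the Euler characteristic, with aspherical target, has degree zero. Our replacement for the intersection form is a trace pairing of the kind studied in [Go] and [CEG]. Our replacement for a map of degree zero is an isotropic map. We exclude these by a dimension estimate in the spirit of Hoffmann's separation theorem [H95] and the degree formulas of Rost and Merkurjev [Me]. These analogies are not used in the proofs.

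### Applications

Hoffmann proved in [H10] that $s(D)\leq\underline s(D)+1$ for quaternion division algebras. Our construction shows that no inequality $s\leq\underline s+\mathrm{const}$ holds for all division rings. For each $k\geq1$ there is a division ring of sublevel $2^k+1$ whose level is at least $2^{k+1}+1$ (Corollary 1).

The rings we construct contain free algebras, so they are infinite-dimensional over their centres. We do not determine the levels of finite-dimensional division algebras.

### Contents of the paper

In Section 1 we study tuples of matrices whose squares add up to zero, and bound from below the dimension of the image of a real equivariant map between such varieties.

In Section 2.1 we place the generic solution in a twisted Laurent polynomial ring over a free field. In Section 2.2 we evaluate homogeneous relations in this ring on block triangular matrices and bound their length.

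In Section 3 we build two division rings whose leading terms lie in this Laurent polynomial ring. One has sublevel $n-1$ and the other has level $n$.

## 1. Varieties of matrices and actions of $(\mathbb Z/2)^{2r}$

Until the end of Section 3 we fix an integer $n\geq4$. We denote by $\ell\geq2$ the unique power of $2$ with
$$\ell+2\leq n\leq 2\ell+1.\tag{1}$$
Write $M_d=M_d(\mathbb C)$ and
$$W(d)=\Big\{X\in M_d^n:\ \sum_iX_i^2=0\Big\}.$$
For $X\in W(d)$ and $\zeta\in\mathbb C^*$ define
$$A_\zeta:M_d^n\to M_d,\qquad A_\zeta(\chi)=\sum_i(X_i\chi_i+\zeta\chi_iX_i).$$
We call $X$ *regular* if $A_1$ is surjective, that is, if $X\mapsto\sum X_i^2$ is a submersion at $X$.

**Proposition 1.** *For $d\geq3$ the variety $W(d)$ is irreducible of dimension $(n-1)d^2$. Let $\zeta$ be a root of unity. At a general point of $W(d)$ the image of $A_\zeta$ is all of $M_d$ if $\zeta\neq-1$, and is the space of traceless matrices if $\zeta=-1$.*

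*Proof.* We count points over $\mathbb F_q$ for odd $q$. For $w\in M_d(\mathbb F_q)$ let $\rho(w)$ be the rank of $x\mapsto wx+xw$. This is also the rank of the quadratic form $\operatorname{Tr}(wx^2)$, whose Gauss sum therefore has absolute value $q^{d^2-\rho(w)/2}$. Orthogonality of additive characters gives
$$\left|\frac{\#W(d)(\mathbb F_q)}{q^{(n-1)d^2}}-1\right|\leq\sum_{w\neq0}q^{-n\rho(w)/2}\leq\sum_{w\neq0}q^{-2\rho(w)}.\tag{2}$$

Let $p_{\alpha,k}$ be the number of Jordan blocks of $w$ with eigenvalue $\alpha$ and size at least $k$. The matrices commuting with $w$ form a space of dimension $\sum p_{\alpha,k}^2$. Those anticommuting with $w$ form a space of dimension $\sum p_{\alpha,k}p_{-\alpha,k}$. By Cauchy–Schwarz, $\rho(w)$ is at least the dimension $o(w)$ of the conjugacy class of $w$.

There are $O(q^d)$ conjugacy classes, the class of $w$ has $O(q^{o(w)})$ elements, and $o(w)\geq2d-2$ unless $w$ is scalar. Non-zero scalars have $\rho=d^2$. So (2) is $O(q^{2-d})$.

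Every component of $W(d)$ has dimension at least $(n-1)d^2$. The Lang–Weil estimate [LW] now shows that $W(d)$ is geometrically irreducible of this dimension in every odd characteristic. These conditions are constructible on $\operatorname{Spec}\mathbb Z$, so they hold over $\mathbb C$ as well.

Under the trace form, the annihilator of the image of $A_\zeta$ consists of the $w$ with $wX_i+\zeta X_iw=0$ for all $i$. Take
$$X=(S,\sqrt{-1}\,S,C,\sqrt{-1}\,C,0,\dots,0),$$
where $S=\operatorname{diag}(1,\dots,d)$ and $C$ is a cyclic permutation matrix. The annihilator is then $0$ for $\zeta\neq-1$, and consists of the scalars for $\zeta=-1$. The second claim follows by semicontinuity. $\square$

For the rest of this section $d=2^r$ with $r\geq2$. Let $V=\mathbb F_2^{2r}$, with the quadratic form $\kappa(v)=\sum v_{2i-1}v_{2i}$ and its non-degenerate alternating polar form
$$\beta(a,b)=\kappa(a+b)+\kappa(a)+\kappa(b).$$
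The matrices
$$P_v=\bigotimes_{i=1}^r\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{v_{2i-1}}\begin{pmatrix}0&1\\1&0\end{pmatrix}^{v_{2i}},\qquad v\in V,$$
form a basis of $M_d(\mathbb R)$. They satisfy
$$P_aP_vP_a^{-1}=(-1)^{\beta(a,v)}P_v,\qquad \operatorname{Tr}\Big(\big(\textstyle\sum_v c_vP_v\big)^2\Big)=d\sum_v(-1)^{\kappa(v)}c_v^2.\tag{3}$$
Thus $G=\operatorname{Hom}(V,\pm1)$ acts on $M_d(\mathbb R)$ by inner automorphisms, and $P_v$ has weight $v$.

All cohomology has coefficients in $\mathbb F_2$. We use Borel equivariant cohomology and its Gysin maps, which are defined by Poincaré duality on finite-dimensional approximations to the Borel construction (see [AP] for background). We have
$$R:=H_G^*(\mathrm{pt})=\operatorname{Sym}_{\mathbb F_2}V.$$
The Euler class $e(T)\in R$ of a real representation $T$ is the product of its weights.

Let $M$ be a closed $G$-manifold without fixed points. Embedding $M$ in a representation and dividing by the invariants, we obtain a representation $T$ with $T^G=0$ and an equivariant map $\phi:M\to S(T)$ to its unit sphere. Since $e(T)\neq0$, the Gysin sequence gives $H_G^*(S(T))=R/(e(T))$. We define an $R$-linear map
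$$\lambda_M:H_G^*(M)\longrightarrow\operatorname{Frac}(R)/R,\qquad \lambda_M(\alpha)=\frac{\phi_!(\alpha)}{e(T)}.$$

**Proposition 2.** *The map $\lambda_M$ does not depend on $T$ and $\phi$. If $f:M\to N$ is an equivariant map of closed $G$-manifolds without fixed points, then $\lambda_M=\lambda_N\circ f_!$.*

*Proof.* Given a second choice $\phi':M\to S(T')$, the maps $(\phi,0)$ and $(0,\phi')$ to $S(T\oplus T')$ are equivariantly homotopic. The Gysin map of $S(T)\subset S(T\oplus T')$ is multiplication by $e(T')$, and $e(T\oplus T')=e(T)e(T')$. This proves independence. For the second claim, choose a $\phi$ that factors through $f$. $\square$

We apply this to the real quadrics
$$Q_m=\Big\{[X]\in\mathbb P\big(M_d(\mathbb R)^m\big):\ \sum_i\operatorname{Tr}X_i^2=0\Big\}.$$
By (3) the defining form is non-degenerate, and it is definite on each weight space. Hence $Q_m$ is a closed $G$-manifold without fixed points. For a closed $G$-stable real algebraic subset $Z\subset Q_m$, Poincaré–Alexander duality gives
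$$H_G^c(Q_m,Q_m\setminus Z)=0\qquad\text{for }c<\dim Q_m-\dim Z.\tag{4}$$

Let $h$ be the equivariant first Stiefel–Whitney class of the tautological line bundle. We put
$$L(h)=\prod_{v\in V}(h+v),\qquad \varepsilon=\prod_{v\neq0}v,\qquad I(F)=\sum_{\kappa(v)=1}\operatorname{Res}_{h=v}F\,dh,$$
where $F$ is any rational function of $h$ over $\operatorname{Frac}(R)$.

**Proposition 3.** *For $p\in R[h]$ we have $\lambda_{Q_n}(p)=I(p/L^n)$ modulo $R$.*

*Proof.* Split $M_d(\mathbb R)^n=E_+\oplus E_-$ into the positive and negative definite parts given by (3). Put
$$F_+=\prod_{\kappa(v)=0}(h+v)^n,\qquad F_-=\prod_{\kappa(v)=1}(h+v)^n.$$
Then $H_G^*(\mathbb P(E_-))=R[h]/(F_-)$, and integration over $\mathbb P(E_-)$ is $\gamma\mapsto I(\gamma/F_-)$.

Let $N$ be the part of the projective space where $\sum\operatorname{Tr}X_i^2\leq0$. It is the disc bundle of $\operatorname{Hom}(\mathcal O(-1),E_+)$ over $\mathbb P(E_-)$. Its boundary is $Q_n$ and its Euler class is $F_+$.

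Extend $\phi:Q_n\to S(T)$ radially to a map $\tilde\phi$ from $N$ to the unit disc of $T$. Let $\theta_T$ and $\theta_N$ be the Thom classes, and write $\tilde\phi^*\theta_T=\gamma\theta_N$. Restriction to the zero section gives $e(T)=\gamma F_+$ modulo $F_-$. The element $\tilde\phi_!(p)\in R$ restricts to $\phi_!(p)$ on the boundary sphere, and
$$\tilde\phi_!(p)=\int_Np\,\tilde\phi^*\theta_T=I(p\gamma/F_-)=e(T)\,I\big(p/(F_+F_-)\big).$$
Since $F_+F_-=L^n$, this is the claim. $\square$

**Proposition 4.** *The element $\varepsilon\,I\big(1/(hL^{\ell+1})\big)$ does not belong to $R$.*

*Proof.* Partial fractions give $\varepsilon/L=\sum_v(h+v)^{-1}$. Since $\ell$ is a power of the characteristic,
$$\frac{\varepsilon^{\ell+1}}{hL^{\ell+1}}=\Big(\sum_v\frac1{(h+v)^\ell}\Big)\Big(\frac1{h^2}+\sum_{b\neq0}\frac1b\Big(\frac1h+\frac1{h+b}\Big)\Big).$$
The part containing $1/h^2$ is a square, so it has no residues. Next,
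$$I\Big(\frac{1}{(h+v)^{\ell}(h+b)}\Big)=\frac{\kappa(v)+\kappa(b)}{(v+b)^{\ell}}\quad\text{for }v\neq b,$$
and the left side vanishes for $v=b$. Summing, we find
$$\varepsilon^{\ell+1}I\Big(\frac1{hL^{\ell+1}}\Big)=\sum_{a,b\neq0}\frac{\kappa(a)+\kappa(a+b)+\kappa(b)}{a^\ell b}=\sum_{\beta(a,b)=1}\frac1{a^\ell b}.\tag{5}$$

Fix $a\neq0$ and put $\psi=\sum_{\beta(a,b)=1}b^{-1}$. Grouping $b$ with $b+a$ gives
$$\psi=a\sum_{\text{pairs}}\frac1{b(b+a)}.$$
Modulo $a$, the last sum is the square of a non-empty sum of reciprocals of distinct non-zero linear forms, so it is non-zero. Thus $\psi$ vanishes to order exactly $1$ along $a=0$.

The terms of (5) that are singular along $a=0$ add up to $a^{-\ell}\psi+a^{-1}\psi^\ell$. Hence (5) has a pole of order $\ell-1\geq1$ there. Dividing by $\varepsilon^\ell$ does not remove it. $\square$

We can now prove the estimate needed in Section 2.

**Proposition 5.** *Let $d=2^r\geq4$. Let $Y:W(d)\dashrightarrow M_d^m$ be a non-zero $G$-equivariant rational map, defined over $\mathbb R$ and homogeneous of degree $j\neq0$, with $\sum Y_i^2=0$. Then the image of $Y$ has dimension at least $\ell d^2+1$.*

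*Proof.* The closure of the image is a cone. Let $Z$ be its projectivization, so that we need $\dim Z\geq\ell d^2$.

Take a $G$-equivariant resolution over $\mathbb R$ ([Ko] Ch. 3) of the closure of the graph of $\mathbb PW(d)\dashrightarrow Z$. Its real locus $M$ is a closed $G$-manifold of dimension $(n-1)d^2-1$, a priori possibly empty. It has equivariant maps $f:M\to Q_n$ and $g:M\to Q_m$, and $g(M)\subset Z(\mathbb R)$.

We claim that $f_!(1)=\varepsilon$ in $H_G^{d^2-1}(Q_n)$. The traceless part of $\|X\|^{-2}\sum X_i^2$ is an equivariant map from $Q_n$ to $\bigoplus_{v\neq0}\mathbb RP_v$, a representation with Euler class $\varepsilon$. Its zero set is $\mathbb PW(d)(\mathbb R)$.

By Proposition 1 there is a proper closed $G$-stable subset $\Sigma\subset\mathbb PW(d)$, defined over $\mathbb R$, outside which all points are regular and the resolution is an isomorphism. Over $Q_n\setminus\Sigma(\mathbb R)$ the map $f$ is therefore the inclusion of a transversal zero set, and $f_!(1)=\varepsilon$ there. Since $\Sigma(\mathbb R)$ has codimension greater than $d^2-1$ in $Q_n$, the claim follows from (4).

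By (1), $p=L^{n-\ell-1}/h$ is a polynomial. Its degree is $\dim M-\ell d^2$. Propositions 2, 3 and 4 give
$$\lambda_{Q_m}(g_!f^*p)=\lambda_M(f^*p)=\lambda_{Q_n}(\varepsilon p)\neq0.$$
So $g_!f^*p$ is a non-zero class of degree $\dim Q_m-\ell d^2$, supported on $Z(\mathbb R)$. By (4) we get $\dim Z\geq\dim Z(\mathbb R)\geq\ell d^2$. $\square$

## 2. Homogeneous relations over the free field

A square matrix of size $k$ over a ring is *full* if it is not a product of a $k\times(k-1)$ matrix and a $(k-1)\times k$ matrix. We use the following facts about a free algebra $\mathcal F$ over $\mathbb Q$.

1. Universally inverting all full matrices over $\mathcal F$ produces a division ring $K$, generated as a division ring by $\mathcal F$ and called the *free field*. Block sums of full matrices are full ([Co] Ch. 7).
2. The free field embeds in the ring of Malcev–Neumann series over a free group [Lw]. Hence it can be ordered, and no non-trivial sum of squares vanishes in $K$.
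3. Let $\Phi$ be full. For every sufficiently large $g$, some substitution of complex $g\times g$ matrices for the variables makes $\Phi$ invertible. Existence of one such $g$ is due to Amitsur and Cohn ([Am], [Co]). The statement for all large $g$ follows, after linearizing $\Phi$, from [DM] Thm. 1.8.

### 2.1. The generic solution and its representations

Let $\Pi$ be the algebra $\mathbb Q\langle x_1,\dots,x_n\rangle/(\sum x_i^2)$ with $t:=x_n$ universally inverted, graded by $\deg x_i=1$. Let
$$\mathcal F=\mathbb Q\langle u,\ z_{i,k}:\ 2\leq i\leq n-1,\ k\in\mathbb Z\rangle,$$
and let $K$ be its free field. We map $\mathcal F$ to the degree $0$ part of $\Pi$ by
$$u\longmapsto x_1t^{-1},\qquad z_{i,k}\longmapsto t^kx_it^{-k-1}.\tag{6}$$

For a full matrix $\Phi$ over $\mathcal F$, let $B_\Phi$ be obtained from $\Pi$ by universally inverting the image of $\Phi$. Let $B$ be obtained by inverting the images of all full matrices. These algebras are graded, and $B$ is a filtered colimit of the $B_\Phi$.

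Homomorphisms $B_\Phi\to M_d$ correspond to the points of the open set
$$\Omega_\Phi(d)=\{X\in W(d):\ X_n\text{ and }\Phi(X)\text{ are invertible}\},$$
where $\Phi(X)$ is evaluated using (6).

**Proposition 6.** *For every full $\Phi$, the set $\Omega_\Phi(2^r)$ is non-empty for all sufficiently large $r$.*

*Proof.* Suppose that $\Phi$ involves only $u$ and the $z_{i,k}$ with $|k|\leq w$. Fix a power of two $N\geq2w+8$, and let $g=2^r/N$ be large enough for fact 3 to apply.

For $a,a'\in M_g^n$ write $a\cdot a'=\sum a_ia_i'$. Call a pair $(a,a')$ *good* if the map $\xi\mapsto(a\cdot\xi,\ \xi\cdot a')$ from $M_g^n$ to $M_g^2$ is surjective.

Let $\mathcal C$ be the variety of cyclic sequences $(a^k)_{k\in\mathbb Z/N}$ in $M_g^n$ such that $a^k\cdot a^{k+1}=0$ for all $k$, and $(a^{k-1},a^{k+1})$ is good for all odd $k$. Projection to the even terms makes $\mathcal C$ a vector bundle over an open subset of an affine space. So $\mathcal C$ is irreducible.

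Let $\mathcal C^\circ\subset\mathcal C$ be the open subset where $(a^{k-1},a^{k+1})$ is good for all $k$. It is stable under cyclic shifts. It is non-empty, because it contains the sequence that repeats the first four coordinate vectors, with entries $0$ and the identity matrix.

A point of $\mathcal C$ defines $X\in W(Ng)$, where $X_i$ has the block $a_i^k$ in position $(k,k+1)$ and zeros elsewhere. If all $a_n^k$ are invertible, the elements (6) become block diagonal, and $\Phi(X)$ is a direct sum of $N$ matrices indexed by $\mathbb Z/N$. The summand with index $0$ involves only the $a^k$ with $|k|\leq w$. It is defined as soon as $a_n^k$ is invertible for these $k$. Let $\mathcal C_0\subset\mathcal C$ be the open set where this summand is defined and invertible.

We show that $\mathcal C_0$ is non-empty. Choose general $g\times g$ matrices $u_0$ and $z_{i,k}$ for $-N/2\leq k\leq N/2-2$. Determine the other $u_k$ in this range from
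$$u_ku_{k+1}=-1-\sum_iz_{i,k}z_{i,k+1}.$$
Put $a^k=(u_k,z_{2,k},\dots,z_{n-1,k},1)$ in this range, and put $a^{N/2-1}=0$ at the remaining index, which is odd.

All the equations $a^k\cdot a^{k+1}=0$ hold. Pairs of consecutive even terms are good, because
$$(\xi_2,\xi_3)\longmapsto(z_2\xi_2+z_3\xi_3,\ \xi_2z_2'+\xi_3z_3')$$
is bijective for general $z_2,z_3,z_2',z_3'$. The summand with index $0$ is $\Phi(u_0,z_{i,k})$, which is invertible by the choice of $g$.

By irreducibility, the $N$ shifts of $\mathcal C_0\cap\mathcal C^\circ$ have a common point. The corresponding $X$ lies in $\Omega_\Phi(2^r)$. $\square$

**Proposition 7.** *The map (6) extends to an embedding $K\subset B$. Conjugation by $t$ restricts to an automorphism $\sigma$ of $K$, and $B=\bigoplus_{j\in\mathbb Z}Kt^j$.*

*Proof.* By Proposition 6 every $B_\Phi$ is non-zero, so $B\neq0$. By fact 1 the map (6) extends to $K$, and it is injective because $K$ is a division ring.

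Put $\sigma(b)=tbt^{-1}$ and $c=1+\sum_iz_{i,0}z_{i,1}$. The defining relation and (6) give
$$\sigma(z_{i,k})=z_{i,k+1},\qquad u\,\sigma(u)=-c.$$
Hence $\sigma(u)=-u^{-1}c$ and $\sigma^{-1}(u)=-\sigma^{-1}(c)u^{-1}$ lie in $K$. So $\sigma^{\pm1}$ send the generators of the division ring $K$ into $K$, and $\sigma(K)=K$. Finally, $B$ is generated by $K$ and $t^{\pm1}$, and $Kt^j$ lies in degree $j$. $\square$

### 2.2. The trace pairing and isotropic maps

By a *relation of degree $j$ and length $m$* we mean elements $y_1,\dots,y_m\in Kt^j$, not all zero, with $\sum y_i^2=0$. By fact 2 there are no relations of degree $0$.

We fix a relation of degree $j\neq0$, with $y_1\neq0$. For a suitable $\Phi$ the $y_i$ lift to elements of degree $j$ in $B_\Phi$, with $y_1$ invertible and $\sum y_i^2=0$ already in $B_\Phi$. Evaluating them gives, for every $d$, a regular map
$$Y:\Omega_\Phi(d)\longrightarrow M_d^m,\qquad \sum_iY_i^2=0.$$
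It is defined over $\mathbb Q$, commutes with conjugation, and is homogeneous of degree $j$. The matrix $Y_1$ is everywhere invertible.

Choose a root of unity $\zeta$ with $\zeta^j=-1$. If $j=\pm1$ then $\zeta=-1$. If $|j|\geq2$ we choose $\zeta\neq-1$.

Fix $d=2^r\geq4$ with $\Omega_\Phi(d)\neq\emptyset$, and a general point $X\in\Omega_\Phi(d)$. Then $X$ is regular and $A_\zeta$ is as in Proposition 1. By Proposition 5 and generic smoothness, the differential of $Y$ at $X$ has rank at least $\ell d^2+1$.

We use the block triangular calculus of non-commutative functions (cf. [KV]). For $\mu,\nu\in\mathbb C^*$ let
$$T_{\mu,\nu}=\Big\{\xi\in M_d^n:\ \sum_i(\mu X_i\xi_i+\nu\xi_iX_i)=0\Big\}.$$
For $\xi\in T_{\mu,\nu}$ the block triangular tuple below lies in $\Omega_\Phi(2d)$, and we define $J_{\mu,\nu}\xi\in M_d^m$ by
$$Y\begin{pmatrix}\mu X&\xi\\0&\nu X\end{pmatrix}=\begin{pmatrix}\mu^jY(X)&J_{\mu,\nu}\xi\\0&\nu^jY(X)\end{pmatrix}.$$

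Each $y_i$ is a non-commutative polynomial in $x_1,\dots,x_n$, $t^{-1}$ and the entries of $\Phi^{-1}$. So the formula for the inverse of a block triangular matrix shows that $J_{\mu,\nu}$ is the restriction of a linear map $M_d^n\to M_d^m$ whose entries are Laurent polynomials in $\mu,\nu$. Homogeneity gives, for $\alpha\in\mathbb C^*$,
$$T_{\alpha\mu,\alpha\nu}=T_{\mu,\nu},\qquad J_{\alpha\mu,\alpha\nu}=\alpha^{j-1}J_{\mu,\nu}.\tag{7}$$

The space $T_{1,1}$ is the tangent space of $W(d)$ at $X$, and $J_{1,1}$ is the differential of $Y$. Since $X$ is regular, the spaces $T_{1,\nu}$ form a vector bundle over a Zariski neighbourhood of $\nu=1$. Semicontinuity of rank and (7) give
$$\dim J_{\mu,\nu}(T_{\mu,\nu})\geq\ell d^2+1\quad\text{for all but finitely many values of }\nu/\mu.\tag{8}$$

On both $M_d^n$ and $M_d^m$ we have the non-degenerate symmetric *trace pairing*
$$\langle\xi,\xi'\rangle=\sum_i\operatorname{Tr}(\xi_i\xi_i').$$
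Each $T_{\mu,\nu}$ has codimension at most $d^2$ in $M_d^n$. So the pairing between any two of these spaces has rank at least $(n-2)d^2$, and in particular it is non-zero.

**Proposition 8.** *There is $\delta\in\mathbb C$ such that*
$$\langle J_{\mu,\nu}\xi,\ J_{\nu,\zeta\mu}\xi'\rangle=\delta\,\langle\xi,\xi'\rangle\tag{9}$$
*for all $\mu,\nu\in\mathbb C^*$, $\xi\in T_{\mu,\nu}$ and $\xi'\in T_{\nu,\zeta\mu}$. If $j\neq1$, then $\delta=0$.*

*Proof.* For $a=1,2$ take $\nu_a\in\mathbb C^*$, $\xi^a\in T_{\mu,\nu_a}$ and $\eta^a\in T_{\nu_a,\zeta\mu}$. For $\chi\in M_d^n$ consider the tuple
$$\widehat X=\begin{pmatrix}\mu X&\xi^1&\xi^2&\chi\\0&\nu_1X&0&\eta^1\\0&0&\nu_2X&\eta^2\\0&0&0&\zeta\mu X\end{pmatrix}.$$
It lies in $W(4d)$, and then also in $\Omega_\Phi(4d)$, exactly when
$$\mu A_\zeta(\chi)+\sum_{a,i}\xi_i^a\eta_i^a=0.\tag{10}$$

Suppose that (10) holds. Matrices of this block shape form an algebra. Passing to the rows and columns numbered $\{1,2\}$, $\{1,3\}$, $\{2,4\}$ or $\{3,4\}$ is a homomorphism on this algebra. So $Y(\widehat X)$ has the same shape, with $J_{\mu,\nu_a}\xi^a$ and $J_{\nu_a,\zeta\mu}\eta^a$ in place of $\xi^a$ and $\eta^a$.

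The first and last diagonal blocks of $Y(\widehat X)$ are $\mu^jY(X)$ and $-\mu^jY(X)$. They therefore contribute only commutators to the upper right block of $\sum Y_i(\widehat X)^2=0$. Taking the trace of that block gives
$$\sum_{a=1}^2\langle J_{\mu,\nu_a}\xi^a,\ J_{\nu_a,\zeta\mu}\eta^a\rangle=0.\tag{11}$$

If $|j|\geq2$, then $A_\zeta$ is surjective and (10) can always be solved for $\chi$. Taking $\xi^2=0$ gives (9) with $\delta=0$.

If $j=\pm1$, then (10) can be solved whenever $\langle\xi^1,\eta^1\rangle+\langle\xi^2,\eta^2\rangle=0$. Fix $\mu$, $\nu_2$ and a pair $(\xi^2,\eta^2)$ with non-zero pairing. Given any $\nu_1,\xi^1,\eta^1$, we can rescale $\xi^2$ to meet this condition. Then (11) gives (9) with a constant $\delta(\mu)$ that depends only on $\mu$.

Since $j$ is odd, (7) gives $T_{-\mu,-\nu}=T_{\mu,\nu}$ and $J_{-\mu,-\nu}=J_{\mu,\nu}$. So we can also apply (9) to the pair $(\xi',\xi)$, with $(\nu,-\mu)$ in place of $(\mu,\nu)$. By symmetry of the pairing, $\delta(\mu)=\delta(\nu)$. Thus $\delta$ is constant. Finally, (7) gives $\delta=\alpha^{2j-2}\delta$ for all $\alpha\in\mathbb C^*$, so $\delta=0$ if $j=-1$. $\square$

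**Proposition 9.** *Every relation has length at least $n$. Every relation of degree $j\neq1$ has length at least $2\ell+1$.*

*Proof.* Take $\mu=1$ and a general $\nu$.

Suppose first that $\delta=0$. Then the subspaces $J_{1,\nu}(T_{1,\nu})$ and $J_{\nu,\zeta}(T_{\nu,\zeta})$ of $M_d^m$ are orthogonal. By (8),
$$2(\ell d^2+1)\leq md^2.$$
Hence $m\geq2\ell+1$, which is at least $n$ by (1).

Now suppose that $\delta\neq0$, so that $j=1$ and $\zeta=-1$. Write $Y_i=Y_i(X)$, and define $T'_{\mu,\nu}\subset M_d^m$ like $T_{\mu,\nu}$, with $Y$ in place of $X$. The identity $\sum Y_i^2=0$ on $\Omega_\Phi(2d)$ shows that $J_{\mu,\nu}$ takes values in $T'_{\mu,\nu}$. By (9), the pairing between $T'_{1,\nu}$ and $T'_{\nu,-1}$ has rank at least $(n-2)d^2$.

Since $Y_1$ is invertible and $\nu$ is general, both maps $w\mapsto Y_1w\pm\nu wY_1$ are bijections of $M_d$. Therefore $\dim T'_{1,\nu}=(m-1)d^2$, and the tuples
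$$(Y_iw-\nu wY_i)_{i=1}^m,\qquad w\in M_d,$$
form a space of dimension $d^2$. This space lies in $T'_{1,\nu}$, because $\sum Y_i^2=0$. It is orthogonal to every $\eta\in T'_{\nu,-1}$, because
$$\sum_i\operatorname{Tr}\big((Y_iw-\nu wY_i)\eta_i\big)=\operatorname{Tr}\Big(w\sum_i(\eta_iY_i-\nu Y_i\eta_i)\Big)=0.$$
So the rank of the pairing is at most $(m-2)d^2$, and $m\geq n$. $\square$

## 3. Division rings of prescribed sublevel and level

We begin with the sublevel. Let $E_n=K((t;\sigma))$ be the division ring of twisted Laurent series with finitely many negative powers of $t$. By Proposition 7 it contains $B$.

**Proposition 10.** *We have $\underline s(E_n)=n-1$ and $s(E_n)\geq2\ell+1$.*

*Proof.* The elements $x_1,\dots,x_n$ are non-zero and their squares add up to zero. So $\underline s(E_n)\leq n-1$.

Let $w_1,\dots,w_m\in E_n$ be non-zero. Let $j$ be the lowest power of $t$ occurring in them, and let $y_i\in Kt^j$ be their terms of degree $j$. Then $\sum w_i^2$ has no terms of degree below $2j$, and its term of degree $2j$ is $\sum y_i^2$.

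If $\sum w_i^2=0$, the $y_i$ form a relation, and $m\geq n$ by Proposition 9.

If $\sum w_i^2=-1$, then $j\leq0$, and $j=0$ is impossible because $K$ can be ordered. So the $y_i$ form a relation of negative degree, and $m\geq2\ell+1$ by Proposition 9. $\square$

Taking $\ell=2^k$ and $n=\ell+2$ gives the following.

**Corollary 1.** *For every $k\geq1$ there is a division ring of sublevel $2^k+1$ and level at least $2^{k+1}+1$.*

**Remark 1.** We do not know whether $s(E_n)$ is finite. For division algebras of finite dimension over their centres, finiteness of the sublevel implies finiteness of the level, by Leep, Shapiro and Wadsworth [LSW].

To obtain level $n$ we deform the relation $\sum x_i^2=0$ without creating new leading terms. We do this inside an auxiliary ring built from matrices,
$$\mathbb A=\prod_{r\geq2}M_{2^r}\Big/\bigoplus_{r\geq2}M_{2^r}.$$

There are only countably many full matrices over $\mathcal F$. So by Proposition 1 we can choose, for each $r$, a regular point $X^{(r)}\in W(2^r)$ that lies in every non-empty $\Omega_\Phi(2^r)$. By Proposition 6 these points define a homomorphism $B\to\mathbb A$. It is injective on each $Kt^j$, since the non-zero elements there are units. We identify each $Kt^j$ with its image.

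Let $\hbar$ be a central formal variable. By regularity, $X^{(r)}$ lifts to a tuple over $\mathbb C[[\hbar]]$ whose squares add up to $-\hbar^2$. Collecting coefficients gives elements
$$\tilde x_i\in\mathbb A[[\hbar]],\qquad \tilde x_i\equiv x_i\pmod\hbar,\qquad \sum_i\tilde x_i^2=-\hbar^2.\tag{12}$$

The element $\tilde t=\tilde x_n$ is invertible. Formula (6), with $\tilde x_i$ in place of $x_i$, defines a homomorphism $\mathcal F\to\mathbb A[[\hbar]]$. It sends full matrices to matrices that are invertible modulo $\hbar$, and hence invertible. So it extends to a homomorphism
$$\iota:K\to\mathbb A[[\hbar]],\qquad \iota(b)\equiv b\pmod\hbar.$$

Put $\pi=\hbar\tilde t^{-1}$. Let $\mathcal O$ be the $\hbar$-adic closure of the subring generated by $\iota(K)$ and $\pi$, and let
$$D_n=\bigcup_{k\geq0}\mathcal O\pi^{-k}\ \subset\ \mathbb A((\hbar)).$$

**Proposition 11.** *The set $D_n$ is a division ring. The lowest term in $\hbar$ of each of its non-zero elements has the form $\hbar^{-j}y$, with $j\in\mathbb Z$ and $0\neq y\in Kt^j$.*

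*Proof.* Reduction modulo $\hbar$ maps $\mathcal O$ onto $K$. A square matrix over $\mathcal O$ whose reduction is invertible over $K$ is itself invertible over $\mathcal O$. To see this, lift the inverse by $\iota$ and correct it with a geometric series.

Let $\tau$ be conjugation by $\tilde t$. We claim that $\tau(\mathcal O)=\mathcal O$. We have $\tau(\pi)=\pi$ and $\tau\iota(z_{i,k})=\iota(z_{i,k+1})$. With $c$ as in Proposition 7, equation (12) reads
$$\iota(u)\cdot\tau\iota(u)=-\iota(c)-\pi^2.$$
Therefore
$$\tau\iota(u)=-\iota(u)^{-1}\big(\iota(c)+\pi^2\big),\qquad \tau^{-1}\iota(u)=-\big(\iota(\sigma^{-1}c)+\pi^2\big)\iota(u)^{-1}.$$
So $\tau^{\pm1}\iota(\mathcal F)\subset\mathcal O$.

For a full $\Phi$, the matrix $\tau^{\pm1}\iota(\Phi)$ reduces to $\sigma^{\pm1}(\Phi)$, which is invertible over $K$. Its inverse therefore has entries in $\mathcal O$. Since $K$ is generated as a ring by $\mathcal F$ and the entries of the matrices $\Phi^{-1}$, we get $\tau^{\pm1}\iota(K)\subset\mathcal O$. The claim follows by continuity.

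Consequently $\pi\mathcal O=\mathcal O\pi$, and $D_n$ is a ring. Moreover, $\iota(K)+\mathcal O\pi$ is a subring of $\mathcal O$ containing the generators. It is closed, because $\mathcal O\pi$ is closed and a convergent sequence is eventually constant modulo $\hbar$. Hence
$$\mathcal O=\iota(K)+\mathcal O\pi.$$

Iterating this equality, we can write every non-zero element of $D_n$ as $(\iota(b)+o\pi)\pi^{-j}$ with $b\in K\setminus\{0\}$, $o\in\mathcal O$ and $j\in\mathbb Z$. Such an element is invertible in $D_n$, and its lowest term is $\hbar^{-j}bt^j$. $\square$

**Proposition 12.** *The division ring $D_n$ has level $n$.*

*Proof.* The elements $\hbar^{-1}\tilde x_1,\dots,\hbar^{-1}\tilde x_n$ are equal to
$$\iota(u)\pi^{-1},\quad \iota(z_{2,0})\pi^{-1},\quad\dots,\quad\iota(z_{n-1,0})\pi^{-1},\quad\pi^{-1}.$$
So they lie in $D_n$, and by (12) their squares add up to $-1$.

Conversely, suppose that $w_1^2+\dots+w_m^2=-1$ in $D_n$. Let $j\geq0$ be the least integer such that all $\hbar^jw_i$ lie in $\mathbb A[[\hbar]]$, and let $y_i$ be the reduction of $\hbar^jw_i$ modulo $\hbar$. By Proposition 11 we have $y_i\in Kt^j$.

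If $j=0$, then $\sum y_i^2=-1$ in the ordered division ring $K$, which is impossible. So $j>0$. Then the $y_i$ are not all zero, and $\sum y_i^2=0$ in $\mathbb A$. Since $Kt^{2j}$ embeds in $\mathbb A$, the same equation holds in $B$. Proposition 9 gives $m\geq n$. $\square$

Propositions 10 and 12 realize all sublevels $\geq3$ and all levels $\geq4$. The fields $\mathbb Q(\sqrt{-1})$ and $\mathbb Q(\sqrt{-2})$ realize the values $1$ and $2$ of both invariants. Level $3$ is realized in characteristic $0$ by the quaternion algebras of Lewis ([L87], [L89]). This proves the Theorem.

## References

[AP] C. Allday, V. Puppe, *Cohomological methods in transformation groups*, Cambridge University Press, 1993.

[Am] S. A. Amitsur, Rational identities and applications to algebra and geometry, *J. Algebra* 3 (1966), 304–359.

[Co] P. M. Cohn, *Free ideal rings and localization in general rings*, Cambridge University Press, 2006.

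[CEG] W. Crawley-Boevey, P. Etingof, V. Ginzburg, Noncommutative geometry and quiver algebras, *Adv. Math.* 209 (2007), 274–336.

[DLP] Z. D. Dai, T. Y. Lam, C. K. Peng, Levels in algebra and topology, *Bull. Amer. Math. Soc.* 3 (1980), 845–848.

[DM] H. Derksen, V. Makam, Polynomial degree bounds for matrix semi-invariants, *Adv. Math.* 310 (2017), 44–63.

[Go] W. M. Goldman, The symplectic nature of fundamental groups of surfaces, *Adv. Math.* 54 (1984), 200–225.

[H95] D. W. Hoffmann, Isotropy of quadratic forms over the function field of a quadric, *Math. Z.* 220 (1995), 461–476.

[H08] D. W. Hoffmann, Levels of quaternion algebras, *Arch. Math.* 90 (2008), 401–411.

[H10] D. W. Hoffmann, Levels and sublevels of quaternion algebras, *Math. Proc. R. Ir. Acad.* 110A (2010), 95–98.

[KV] D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, *Foundations of free noncommutative function theory*, American Mathematical Society, 2014.

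[Kn] H. Kneser, Die kleinste Bedeckungszahl innerhalb einer Klasse von Flächenabbildungen, *Math. Ann.* 103 (1930), 347–358.

[Ko] J. Kollár, *Lectures on resolution of singularities*, Princeton University Press, 2007.

[LW] S. Lang, A. Weil, Number of points of varieties in finite fields, *Amer. J. Math.* 76 (1954), 819–827.

[Le] D. B. Leep, Levels of division algebras, *Glasgow Math. J.* 32 (1990), 365–370.

[LSW] D. B. Leep, D. B. Shapiro, A. R. Wadsworth, Sums of squares in division algebras, *Math. Z.* 190 (1985), 151–162.

[Lw] J. Lewin, Fields of fractions for group algebras of free groups, *Trans. Amer. Math. Soc.* 192 (1974), 339–346.

[L87] D. W. Lewis, Levels and sublevels of division algebras, *Proc. Roy. Irish Acad.* 87A (1987), 103–106.

[L89] D. W. Lewis, Levels of quaternion algebras, *Rocky Mountain J. Math.* 19 (1989), 787–792.

[Me] A. Merkurjev, Steenrod operations and degree formulas, *J. Reine Angew. Math.* 565 (2003), 13–26.

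[OS] J. O'Shea, Bounds on the levels of composition algebras, *Math. Proc. R. Ir. Acad.* 110A (2010), 21–30.

[Pf] A. Pfister, Zur Darstellung von $-1$ als Summe von Quadraten in einem Körper, *J. London Math. Soc.* 40 (1965), 159–165.

[ST] W. Scharlau, A. Tschimmel, On the level of skew fields, *Arch. Math.* 40 (1983), 314–315.
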